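\documentclass[a4paper, 12pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Scattering for the 1D fourth-order NLS]
{A short proof of scattering below the ground state\\
for even solutions of the 1D fourth-order NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vskip5mm
\noindent
{\bf Abstract.} We give a short proof that even solutions of the focusing,
$L^2$-supercritical fourth-order Schr\"{o}dinger equation on the line scatter
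below the ground state threshold. The known proof, due to Komada--Masaki and
Komada, combines two concentration compactness arguments. We use neither
compactness nor perturbation theory. Instead, we show that one bounded
interaction virial functional increases by a fixed amount on each time interval
that carries one unit of the scattering norm.

\section{Introduction}\label{sec:intro}

Fourth-order dispersion was brought into the Schr\"{o}dinger model of laser
propagation by Karpman \cite{K} and Karpman--Shagalov \cite{KS}; see also
Fibich--Ilan--Papanicolaou \cite{FIP}. The scale-invariant form of their
equation is
\begin{equation}\label{eq:4NLS}
      i\pt_t u-\Delta^2 u=\lambda|u|^{p-1}u,\qquad (t,x)\in\R\times\R^d.
\end{equation}
For large data scattering in the defocusing case $\lambda>0$, see
Pausader \cite{P07}, Pausader--Shao \cite{PS} and Pausader--Xia \cite{PX}.

When $\lambda<0$ there are standing waves, and one asks for scattering below
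the ground state. For radial data, this was proved by Miao--Xu--Zhao \cite{MXZ}
and Pausader \cite{P09} in the energy-critical case, and by Guo \cite{G} in the
inter-critical case with $d\geq2$. These works use the concentration
compactness method of Kenig--Merle \cite{KM}. Dinh \cite{D}, following
Dodson--Murphy \cite{DM17}, reproved Guo's theorem without compactness. His
proof needs the decay of radial functions at spatial infinity, and hence
$d\geq2$. Recently, Inui--Komada--Nishimura \cite{IKN} removed the symmetry
assumption in the inter-critical case when $d\geq2$ and $p\geq1+8/(d-1)$.

Our subject is the one-dimensional problem
\begin{equation}\label{eq:1D}
      \left\{
      \begin{aligned}
            &i\pt_t u-\pt_x^4 u=-|u|^{p-1}u, &&(t,x)\in\R\times\R,\\
            &u(0)=u_0\in H^2(\R).
      \end{aligned}
      \right.
\end{equation}
We always assume $p>9$, so that the scaling exponent
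$s_c:=\frac12-\frac{4}{p-1}$ is positive. The mass and the energy are
\begin{align*}
      M(u):=\|u\|_{L^2}^2,\qquad
      E(u):=\frac12\|\pt_x^2u\|_{L^2}^2-\frac{1}{p+1}\|u\|_{L^{p+1}}^{p+1}.
\end{align*}
We fix a ground state $Q$, that is, a minimizer of the action $E+\frac12M$
among the nonzero $H^2$ solutions of
\begin{equation}\label{eq:Q}
      Q+\pt_x^4Q=|Q|^{p-1}Q.
\end{equation}
The theorem we prove was formulated by Komada--Masaki
\cite[Theorem 1.1]{KoMa}.

\begin{thm}[Main result]\label{thm:main}
Let $p>9$. Suppose that $u_0\in H^2(\R)$ is even and satisfies
\begin{align}
      M(u_0)^{\frac{2-s_c}{s_c}}E(u_0)
      &<M(Q)^{\frac{2-s_c}{s_c}}E(Q),\label{eq:below1}\\
      \|u_0\|_{L^2}^{\frac{2-s_c}{s_c}}\|\pt_x^2u_0\|_{L^2}
      &<\|Q\|_{L^2}^{\frac{2-s_c}{s_c}}\|\pt_x^2Q\|_{L^2}.\label{eq:below2}
\end{align}
Then \eqref{eq:1D} has a unique global solution $u\in C(\R,H^2(\R))$, and there
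are $\phi^{\pm}\in H^2(\R)$ with
\begin{align*}
      \lim_{t\to\pm\infty}\|u(t)-e^{-it\pt_x^4}\phi^{\pm}\|_{H^2}=0.
\end{align*}
\end{thm}

\begin{rem}
An even solution may split into two pieces that move apart, and neither piece
need be even. An induction over even solutions therefore does not apply to the
pieces. As explained in \cite[Section 1]{Ko}, the concentration compactness
arguments of \cite{KoMa,KoMaN} yield Theorem \ref{thm:main} under an additional
hypothesis on the scattering threshold for general solutions. Komada \cite{Ko}
removed this hypothesis by proving that general solutions scatter below the
fraction $4^{-2/(p-1)}$ of the ground state action. That step takes a second
concentration compactness argument and an interaction virial identity for the
resulting critical element. To our knowledge, this combination is the only
complete proof so far.
\end{rem}

Our proof works directly with the given solution. We consider
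\begin{align*}
      \M(t)=\im\iint_{\R^2}a\Big(\frac{x-y}{2}\Big)\,
      \overline{U}\,(\pt_x-\pt_y)U\,dxdy,\qquad U(t,x,y)=u(t,x)u(t,y),
\end{align*}
with a suitable bounded weight $a$, and show that there is $c>0$ such that
\begin{equation}\label{eq:increment}
      \int_{t_1}^{t_2}\|u(t)\|_{L^\infty}^{p-1}dt=1
      \quad\Longrightarrow\quad \M(t_2)-\M(t_1)\geq c.
\end{equation}
Since $\M$ is bounded, it follows that $u\in L_t^{p-1}L_x^\infty$, and so $u$
scatters.

Two observations lead to \eqref{eq:increment}. First, the main part of $\M'$ is
coercive, up to a small error, for every even function below the threshold. To
see this, we cut the function into a central piece, which is even, and
one-sided pieces, each of which has at most half of the mass and half of the
kinetic energy. Second, the errors in $\M'$ either have a favorable sign or are
small multiples of quantities that are integrable in time for free solutions.
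Their integral over $[t_1,t_2]$ is thus small, however long this interval may
be. This is why no critical element is needed. Nor do we need a scattering
criterion as in \cite{DM17,DM18}, for which the decay rate $|t|^{-1/4}$ of the
free flow would be an obstacle.

Several ingredients are borrowed. Interaction functionals were introduced by
Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT04}; see \cite{CHVZ,PV}
for the tensor product formulation and for one dimension. Their use in focusing
problems, with weights averaged over many scales, comes from Dodson \cite{Do}
and Dodson--Murphy \cite{DM18}. For \eqref{eq:4NLS}, Pausader--Shao \cite{PS}
combined an interaction virial identity with the Gagliardo--Nirenberg
inequality for a modulated function, at the cost of a constant factor. In
\cite{Ko}, symmetry compensates for this cost, and the inequality is applied to
whichever of a function and its modulation has less kinetic energy. We use both
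ideas. Controlling Morawetz errors by Strichartz or bilinear bounds is familiar
from \cite{CKSTT08,Do,IT}. Finally, Lemma \ref{lem:smoothing} is a variant of
the smoothing and null form computations in \cite{KPV,OT}.

Section \ref{sec:preli} contains the local theory and two linear estimates. The
coercivity lemmas are proved in Section \ref{sec:variational}. In Section
\ref{sec:virial}, we estimate $\M'$ and deduce Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:preli}

Write $F(f)=|f|^{p-1}f$. The chain rule and the inequality
$\|\pt_xf\|_{L^4}^2\leq3\|f\|_{L^\infty}\|\pt_x^2f\|_{L^2}$ give
\begin{equation}\label{eq:F}
      \|F(f)\|_{H^2}\lesssim\|f\|_{L^\infty}^{p-1}\|f\|_{H^2}.
\end{equation}
Moreover, $F$ is Lipschitz on bounded subsets of $H^2(\R)$. By the standard
local theory (see \cite{D}, for example), \eqref{eq:1D} has a unique maximal
solution that is continuous with values in $H^2(\R)$. It conserves $M$ and $E$,
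and it is global if its $H^2$ norm stays bounded. By uniqueness, it is even if
$u_0$ is even.

We normalize the Fourier transform to be unitary. The bound
$\|e^{-it\pt_x^4}\|_{L^1\to L^\infty}\lesssim|t|^{-1/4}$ of \cite{BKS} and the
$TT^*$ argument \cite{KT} give the Strichartz estimate
\begin{equation}\label{eq:Strichartz}
      \|e^{-it\pt_x^4}f\|_{L_t^8L_x^\infty(\R\times\R)}\lesssim\|f\|_{L^2}.
\end{equation}

We put $(f\otimes g)(x,y):=f(x)g(y)$. Unless a domain is indicated, $\iint$
denotes integration over $\R^2$ with respect to $dxdy$. We also use the
coordinates
\begin{align*}
      w=\frac{x+y}{2},\quad z=\frac{x-y}{2},\qquad\mbox{so that}\qquad
      \pt_w=\pt_x+\pt_y,\quad\pt_z=\pt_x-\pt_y.
\end{align*}
If $u$ solves \eqref{eq:1D}, then $U:=u\otimes u$ solves
\begin{equation}\label{eq:U}
      i\pt_tU-LU=-VU,
\end{equation}
where
\begin{align*}
      L:=\pt_x^4+\pt_y^4=\frac18\big(\pt_z^4+6\pt_w^2\pt_z^2+\pt_w^4\big),
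      \qquad V:=|u(x)|^{p-1}+|u(y)|^{p-1}.
\end{align*}
Both $U$ and $VU=F(u)\otimes u+u\otimes F(u)$ are continuous in time with
values in $H^2(\R^2)$. They are symmetric in $(x,y)$, that is, even in $z$.

\begin{lem}[Smoothing estimate]\label{lem:smoothing}
If $G\in H^2(\R^2)$ is even in $z$, then
\begin{align*}
      \|z^{-1}\pt_ze^{-itL}G\|_{L^2(\R\times\R^2)}\lesssim\|G\|_{L^2(\R^2)}.
\end{align*}
\end{lem}

\noindent
{\bf Proof.} By density, we may assume that $G$ is a Schwartz function. Let
$\hat G(\sigma,\zeta)$ be its Fourier transform in $(w,z)$, and let
$h=\frac18(\zeta^4+6\sigma^2\zeta^2+\sigma^4)$. As $\hat G$ and $h$ are even in
$\zeta$, the Fourier transform of $\pt_ze^{-itL}G$ in $w$ alone is a constant
multiple of
\begin{align*}
      \Phi(t,\sigma,z):=\int_0^\infty
      e^{-ith(\sigma,\zeta)}\zeta\sin(z\zeta)\hat G(\sigma,\zeta)d\zeta.
\end{align*}
For $\zeta>0$ we have $\pt_\zeta h\geq\zeta^3/2$. Taking $h$ as the variable of
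integration and applying Plancherel's theorem in $t$, we get
\begin{align*}
      \int_\R|\Phi|^2dt
      =2\pi\int_0^\infty\frac{\zeta^2\sin^2(z\zeta)}{\pt_\zeta h}|\hat G|^2d\zeta
      \leq4\pi\int_0^\infty\frac{\sin^2(z\zeta)}{\zeta}|\hat G|^2d\zeta.
\end{align*}
Now multiply by $z^{-2}$, integrate in $z$ and $\sigma$, and use
$\int_\R z^{-2}\sin^2(z\zeta)dz=\pi\zeta$.
\qed \\

Every error term in Section \ref{sec:virial} will be compared with
\begin{align*}
      W(t):=\|u(t)\|_{L^\infty}^8+\iint\frac{|\pt_zU(t)|^2}{z^2}.
\end{align*}

\begin{lem}[Bound on one interval]\label{lem:W}
Let $u$ solve \eqref{eq:1D} on $I=[t_1,t_2]$, and suppose that
$\int_I\|u(t)\|_{L^\infty}^{p-1}dt\leq1$. Then
\begin{align*}
      \int_IW(t)dt\lesssim M(u)^4+M(u)^2
\end{align*}
with an absolute implicit constant.
\end{lem}

\noindent
{\bf Proof.} By the assumption and the conservation of mass,
\begin{align*}
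      \|u(t_1)\|_{L^2}+\int_I\|F(u)\|_{L^2}dt\leq2M(u)^{\frac12},\qquad
      \|U(t_1)\|_{L^2}+\int_I\|VU\|_{L^2}dt\leq3M(u).
\end{align*}
Write the Duhamel formulas for \eqref{eq:1D} and \eqref{eq:U} starting from
$t_1$. Using Minkowski's inequality, we apply \eqref{eq:Strichartz} to the
first and Lemma \ref{lem:smoothing} to the second. This gives
$\|u\|_{L_t^8L_x^\infty(I\times\R)}\lesssim M(u)^{1/2}$ and
$\|z^{-1}\pt_zU\|_{L^2(I\times\R^2)}\lesssim M(u)$.
\qed

\section{Variational analysis}\label{sec:variational}

We set
\begin{align*}
      \kappa:=\frac{p-1}{p+1},\qquad
      \Theta(f):=\left(\frac{\|f\|_{L^2}}{\|Q\|_{L^2}}\right)^{\frac{3p+5}{4}}
      \left(\frac{\|\pt_x^2f\|_{L^2}}{\|\pt_x^2Q\|_{L^2}}\right)^{\frac{p-9}{4}}.
\end{align*}
The two exponents have sum $p-1$ and ratio $\frac{2-s_c}{s_c}$. In particular,
\eqref{eq:below2} says that $\Theta(u_0)<1$. The sharp Gagliardo--Nirenberg
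inequality takes the form
\begin{equation}\label{eq:GN}
      \kappa\|f\|_{L^{p+1}}^{p+1}\leq4\Theta(f)\|\pt_x^2f\|_{L^2}^2,
      \qquad f\in H^2(\R),
\end{equation}
with equality for $f=Q$. We recall why. The ratio of the left side to the right
side has a maximizer (see \cite{BFV,BL}), which solves \eqref{eq:Q} after
rescaling. Each nonzero solution $\phi$ of \eqref{eq:Q} satisfies the Pohozaev
identities
\begin{align*}
      \|\phi\|_{L^2}^2+\|\pt_x^2\phi\|_{L^2}^2
      =\|\phi\|_{L^{p+1}}^{p+1}=\frac4\kappa\|\pt_x^2\phi\|_{L^2}^2.
\end{align*}
Hence its action is $2\|\pt_x^2\phi\|_{L^2}^2$, and its ratio is
$(\|\pt_x^2Q\|_{L^2}/\|\pt_x^2\phi\|_{L^2})^{p-1}\leq1$.

The first lemma is the usual energy trapping.

\begin{lem}[Coercivity I]\label{lem:trapping}
Let $u_0\in H^2(\R)$ satisfy \eqref{eq:below1} and \eqref{eq:below2}. Then the
solution $u$ is global, and there are $\theta_0\in(0,1)$ and $A>0$ such that
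\begin{equation}\label{eq:trapping}
      \Theta(u(t))\leq\theta_0,\qquad\|u(t)\|_{H^2}\leq A
      \qquad\mbox{for all }t\in\R.
\end{equation}
\end{lem}

\noindent
{\bf Proof.} We may assume $u_0\neq0$. From \eqref{eq:GN}, we have
$E(f)\geq(\frac12-\frac{4}{p-1}\Theta(f))\|\pt_x^2f\|_{L^2}^2$ and
$E(Q)=s_c\|\pt_x^2Q\|_{L^2}^2$. By the conservation laws,
\begin{align*}
      \varphi\big(\Theta(u(t))\big)
      \leq\frac{M(u_0)^{\frac{2-s_c}{s_c}}E(u_0)}{M(Q)^{\frac{2-s_c}{s_c}}E(Q)}
      =:\gamma<1,\qquad
      \varphi(s):=\frac{s^{\frac{8}{p-9}}}{s_c}\Big(\frac12-\frac{4s}{p-1}\Big).
\end{align*}
Since $\varphi(1)=1$, there is $\theta_0\in(\Theta(u_0),1)$ with
$\varphi(\theta_0)>\gamma$. The continuous function $\Theta(u(t))$ never equals
$\theta_0$, so it stays below $\theta_0$. As the mass is a positive constant,
$\|u(t)\|_{H^2}$ is bounded and $u$ is global.
\qed \\

For $f,g\in H^2(\R)$, we define two nonnegative densities on $\R^2$ by
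\begin{align*}
      D(f,g)&:=|\pt_z^2(f\otimes g)|^2+3|\pt_w\pt_z(f\otimes g)|^2,\\
      N(f,g)&:=\kappa\big(|f(x)|^{p+1}|g(y)|^2+|f(x)|^2|g(y)|^{p+1}\big).
\end{align*}
As maps into $L^1(\R^2)$, both are Lipschitz on bounded subsets of
$H^2(\R)\times H^2(\R)$.

\begin{lem}[Coercivity II]\label{lem:pair}
Let $\theta>0$ and $f,g\in H^2(\R)$. Assume one of the following:
\begin{itemize}
\item[(i)] $\Theta(f),\Theta(g)\leq\theta$, and $f$ or $g$ is even;
\item[(ii)] $\Theta(f),\Theta(g)\leq\theta/8$.
\end{itemize}
Then $\iint N(f,g)\leq\theta\iint D(f,g)$.
\end{lem}

\noindent
{\bf Proof.} By Plancherel's theorem, $\iint D(f,g)$ is the integral of
\begin{equation}\label{eq:symbol}
      (\xi-\eta)^4+3(\xi^2-\eta^2)^2=4(\xi^4+\eta^4)-4(\xi^3\eta+\xi\eta^3)
\end{equation}
against $|\hat f(\xi)|^2|\hat g(\eta)|^2d\xi d\eta$.

The function $\xi^3\eta+\xi\eta^3$ is odd in each variable, so it does not
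contribute in case (i). Thus
\begin{align*}
      \iint D(f,g)=4\|\pt_x^2f\|_{L^2}^2\|g\|_{L^2}^2
      +4\|f\|_{L^2}^2\|\pt_x^2g\|_{L^2}^2,
\end{align*}
and the claim follows from \eqref{eq:GN}.

In case (ii), fix $\eta\in\R$ and put $f_\eta:=e^{-i\eta x}f$. Then
$|f_\eta|=|f|$. We apply \eqref{eq:GN} to whichever of $f$ and $f_\eta$ has the
smaller $\dot H^2$ norm, and obtain
\begin{align*}
      \kappa\|f\|_{L^{p+1}}^{p+1}\leq4\Theta(f)\|\pt_x^2f_\eta\|_{L^2}^2
      \leq\frac\theta2\int_\R(\xi-\eta)^4|\hat f(\xi)|^2d\xi.
\end{align*}
Integrating against $|\hat g(\eta)|^2d\eta$ and using the left side of
\eqref{eq:symbol}, we find
\begin{align*}
      \kappa\|f\|_{L^{p+1}}^{p+1}\|g\|_{L^2}^2\leq\frac\theta2\iint D(f,g).
\end{align*}
It remains to exchange $f$ and $g$ and add the two inequalities.
\qed \\

We now insert a slowly varying weight. This is the one step that requires the
solution to be even.

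\begin{lem}[Coercivity III]\label{lem:weighted}
Let $0<\theta_0<\theta<1$ and $A>0$. There are $\epsilon_0\in(0,1)$ and $C>0$
with the following property. Let $f$ be even, with $\|f\|_{H^2}\leq A$ and
$\Theta(f)\leq\theta_0$. Let $0<\epsilon\leq\epsilon_0$, and let
$b\in C^1(\R)$ satisfy $0\leq b\leq1$ and $|b'|\leq\epsilon$. Then
\begin{align*}
      \iint b(z)\big(N(f,f)-\theta D(f,f)\big)\leq C\epsilon^{\frac13}.
\end{align*}
\end{lem}

\noindent
{\bf Proof.} We first cut $f$ into pieces. Let
$\ell:=\lceil\epsilon^{-2/3}\rceil$. The sets of integers
\begin{align*}
      P_j:=\{\pm(j+n\ell)\ |\ n=0,1,2,\dots\},\qquad j=1,\dots,\ell,
\end{align*}
are disjoint, and so are their neighborhoods $S_j:=P_j+(-\frac12,\frac12)$.
Hence we can choose $j$ with $\|f\|_{H^2(S_j)}\lesssim\ell^{-1/2}$. Fix an even
function $\chi\in C_0^\infty((-\frac12,\frac12))$ that equals $1$ near $0$, and
put
\begin{align*}
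      v:=f-\sum_{m\in P_j}\chi(\cdot-m)f.
\end{align*}
Then $v$ is even, vanishes near $P_j$, and satisfies
$\|v-f\|_{H^2}\lesssim\ell^{-1/2}\leq\epsilon^{1/3}$. Since $\Theta$ is
uniformly continuous on bounded subsets of $H^2(\R)$, we have
$\Theta(v)\leq\theta$ if $\epsilon_0$ is small. By the Lipschitz continuity of
$D$ and $N$, it suffices to prove the estimate for $v$ in place of $f$.

Let $J_k$, $k\in\mathbb{Z}$, be the components of $\R\setminus P_j$, with
$J_0=(-j,j)$. Their lengths are at most $2\ell$, and
$v_k:=\mathbf{1}_{J_k}v$ belongs to $H^2(\R)$. The piece $v_0$ is even, and
$\Theta(v_0)\leq\theta$. If $k\neq0$, then $J_k$ lies on one side of the
origin. Since $v$ is even, $\|v_k\|_{L^2}^2\leq\frac12\|v\|_{L^2}^2$ and
$\|\pt_x^2v_k\|_{L^2}^2\leq\frac12\|\pt_x^2v\|_{L^2}^2$. Consequently,
\begin{align*}
      \Theta(v_k)\leq2^{-\frac{p-1}{2}}\Theta(v)\leq\frac{\theta}{16},
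      \qquad k\neq0.
\end{align*}
Thus Lemma \ref{lem:pair} applies to every pair $(v_k,v_l)$, through (i) if
$kl=0$ and through (ii) otherwise. It gives
\begin{align*}
      \iint_{J_k\times J_l}\big(N(v,v)-\theta D(v,v)\big)\leq0.
\end{align*}
On $J_k\times J_l$, the weight $b(z)$ is the sum of a nonnegative constant and
a function with values in $[0,2\epsilon\ell]$. Summing over $k$ and $l$, we
conclude that
\begin{align*}
      \iint b(z)\big(N(v,v)-\theta D(v,v)\big)
      \leq2\epsilon\ell\iint N(v,v)\lesssim\epsilon^{\frac13},
\end{align*}
as required.
\qed

\section{Interaction virial estimate}\label{sec:virial}

In this section, $u$ is an even global solution satisfying \eqref{eq:trapping},
and $\theta:=(1+\theta_0)/2$. Constants may depend on $p$, $\theta_0$ and $A$.
They never depend on time or on the parameter $\epsilon\in(0,\epsilon_0]$,
where $\epsilon_0$ is given by Lemma \ref{lem:weighted}.

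With $\psi(s):=e^{-s^2}$, we define
\begin{align*}
      b(z):=\epsilon\int_1^{e^{1/\epsilon}}\psi\Big(\frac zr\Big)\frac{dr}{r},
      \qquad a(z):=\int_0^zb(s)ds.
\end{align*}
The function $b$ is an average of Gaussians. It is a Schwartz function, and
\begin{equation}\label{eq:b}
      \psi\leq b\leq1,\qquad\hat b\geq0,\qquad|b'|\leq\epsilon,\qquad
      |b''(z)|\lesssim\frac{\epsilon}{z^2},\qquad|a|\leq e^{1/\epsilon}.
\end{equation}
The third bound follows from $|\psi'|\leq1$. For the fourth, the substitution
$s=|z|/r$ gives $z^2|b''(z)|\leq\epsilon\int_0^\infty s|\psi''(s)|ds$. Recall
that $U=u\otimes u$, and set
\begin{align*}
      \M(t):=\im\iint a(z)\overline{U}\pt_zU,\quad
      \D(t):=\iint b(z)D(u,u),\quad
      \N(t):=\iint b(z)N(u,u).
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:M_bounded}
      \sup_{t\in\R}|\M(t)|\lesssim e^{1/\epsilon}.
\end{equation}
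Below, subscripts on $U$ denote derivatives, and $a$, $b$ and their derivatives
are evaluated at $z$.

\begin{lem}[Interaction virial identity]\label{lem:virial}
The function $\M$ is of class $C^1$, and
\begin{equation}\label{eq:virial}
      \M'=\frac12(\D-\N)-\frac38\iint b''\big(|U_z|^2+|U_w|^2\big)
      +\frac1{16}\iint b^{(4)}|U|^2.
\end{equation}
\end{lem}

\noindent
{\bf Proof.} Write $\langle G_1,G_2\rangle=\iint G_1\overline{G_2}$. The
operator $\Gamma:=a\pt_z+\frac12b$ is skew-symmetric and commutes with $\pt_w$,
and $\M=\im\langle\Gamma U,U\rangle$. Hence \eqref{eq:U} gives
\begin{align*}
      \M'=2\re\langle\Gamma U,LU\rangle-2\re\langle\Gamma U,VU\rangle.
\end{align*}
For the linear term, we use
\begin{align*}
      \pt_z\Gamma=a\pt_z^2+\tfrac32b\pt_z+\tfrac12b',\qquad
      \pt_z^2\Gamma=a\pt_z^3+\tfrac52b\pt_z^2+2b'\pt_z+\tfrac12b''
\end{align*}
and $\re(U\overline{U_{zz}})=\frac12\pt_z^2|U|^2-|U_z|^2$. Integration by parts
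yields
\begin{align*}
      2\re\langle\Gamma U,\pt_z^4U\rangle
      &=2\re\langle\pt_z^2\Gamma U,U_{zz}\rangle
      =\iint\Big(4b|U_{zz}|^2-3b''|U_z|^2+\tfrac12b^{(4)}|U|^2\Big),\\
      2\re\langle\Gamma U,\pt_w^2\pt_z^2U\rangle
      &=2\re\langle\pt_z\Gamma U_w,U_{wz}\rangle
      =\iint\Big(2b|U_{wz}|^2-\tfrac12b''|U_w|^2\Big),\\
      2\re\langle\Gamma U,\pt_w^4U\rangle
      &=2\re\langle\Gamma U_{ww},U_{ww}\rangle=0.
\end{align*}
For the nonlinear term, note that $\pt_xa=-\pt_ya=\frac12b$ and
\begin{align*}
      |U|^2\pt_zV=\kappa\,\pt_x\big(|u(x)|^{p+1}|u(y)|^2\big)
      -\kappa\,\pt_y\big(|u(x)|^2|u(y)|^{p+1}\big).
\end{align*}
Therefore
\begin{align*}
      -2\re\langle\Gamma U,VU\rangle=\iint a|U|^2\pt_zV=-\frac12\N.
\end{align*}
Adding these contributions gives \eqref{eq:virial}.

To justify the computation for $H^2$ solutions, mollify both sides of
\eqref{eq:U} in space, compute the linear term as above, and integrate in time.
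The resulting expressions are continuous in
$(U,VU)\in H^2(\R^2)\times L^2(\R^2)$, so the mollifier can be removed. The
nonlinear term needs no regularization, because $u(t)\in H^2\subset C^1$.
Finally, the right side of \eqref{eq:virial} is continuous in $t$.
\qed

\begin{prop}[Almost monotonicity]\label{prop:monotone}
Let $\alpha:=\frac{p-9}{3(p-1)}$. There are $c,C>0$ such that
\begin{align*}
      \M'(t)\geq c\|u(t)\|_{L^\infty}^{p+5}-C\epsilon^{\alpha}W(t)
\end{align*}
for all $t\in\R$ and $\epsilon\in(0,\epsilon_0]$.
\end{prop}

\noindent
{\bf Proof.} Fix $t$, and put $m:=\|u(t)\|_{L^\infty}$ and
$q:=\overline{u}\pt_xu\in L^1(\R)$. We have
\begin{align*}
      |U_w|^2=|U_z|^2+4\re\big(q(x)\overline{q(y)}\big).
\end{align*}
The Fourier transforms of $-b''$ and $b^{(4)}$ are $\xi^2\hat b$ and
$\xi^4\hat b$, which are nonnegative. Hence
\begin{align*}
      -\iint b''\Big(\frac{x-y}{2}\Big)q(x)\overline{q(y)}\geq0,\qquad
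      \iint b^{(4)}\Big(\frac{x-y}{2}\Big)|u(x)|^2|u(y)|^2\geq0.
\end{align*}
We drop these two terms from \eqref{eq:virial} and use \eqref{eq:b} to get
\begin{equation}\label{eq:step1}
      \M'\geq\frac12(\D-\N)-\frac34\iint b''|U_z|^2
      \geq\frac{1-\theta}{2\theta}\N-\frac{1}{2\theta}(\N-\theta\D)-C\epsilon W.
\end{equation}

There are two upper bounds for $\N-\theta\D$. By Lemma \ref{lem:weighted}, it
is at most $C\epsilon^{1/3}$. Since $\D\geq0$, it is also at most
$\N\leq2M(u)^2m^{p-1}$. Taking a weighted geometric mean of these bounds, we
obtain
\begin{equation}\label{eq:step2}
      \N-\theta\D
      \leq C\big(\epsilon^{\frac13}\big)^{\frac{p-9}{p-1}}
      \big(m^{p-1}\big)^{\frac{8}{p-1}}
      =C\epsilon^\alpha m^8\leq C\epsilon^\alpha W.
\end{equation}

Finally, $m+\|\pt_xu\|_{L^\infty}\leq C_0$ by the Sobolev embedding. Thus
$|u|\geq m/2$ on the interval $J$ of length $m/C_0\leq1$ centered at a maximum
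point of $|u|$. On $J\times J$ we have $b\geq\psi\geq e^{-1}$, and so
\begin{equation}\label{eq:step3}
      \N\gtrsim m^{p+3}|J|^2\gtrsim m^{p+5}.
\end{equation}
As $\epsilon\leq\epsilon^\alpha$, the proposition follows from
\eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}.
\qed \\

\noindent
{\bf Proof of Theorem \ref{thm:main}.} The solution $u$ is even. By Lemma
\ref{lem:trapping}, it is global and satisfies \eqref{eq:trapping}. Let
$I=[t_1,t_2]$ be any interval with $\int_I\|u\|_{L^\infty}^{p-1}dt=1$. Lemma
\ref{lem:W} gives
\begin{align*}
      \int_I\|u\|_{L^\infty}^8dt\leq\int_IWdt\lesssim1,
\end{align*}
while H\"{o}lder's inequality gives
\begin{align*}
      1\leq\Big(\int_I\|u\|_{L^\infty}^8dt\Big)^{\frac{6}{p-3}}
      \Big(\int_I\|u\|_{L^\infty}^{p+5}dt\Big)^{\frac{p-9}{p-3}}.
\end{align*}
Hence $\int_I\|u\|_{L^\infty}^{p+5}dt\gtrsim1$. Integrating Proposition
\ref{prop:monotone} over $I$, we obtain
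\begin{align*}
      \M(t_2)-\M(t_1)\geq c_1-C_1\epsilon^\alpha,
\end{align*}
where $c_1,C_1>0$ are independent of $I$ and $\epsilon$. We now fix
$\epsilon\in(0,\epsilon_0]$ with $C_1\epsilon^\alpha\leq c_1/2$, which proves
\eqref{eq:increment}.

Over $n$ consecutive intervals of this kind, $\M$ increases by at least
$nc_1/2$. By \eqref{eq:M_bounded}, this forces $n\lesssim e^{1/\epsilon}$.
Therefore
\begin{align*}
      \int_\R\|u(t)\|_{L^\infty}^{p-1}dt\lesssim e^{1/\epsilon}<\infty.
\end{align*}
By \eqref{eq:F}, it follows that $F(u)\in L^1(\R,H^2(\R))$. Thus
\begin{align*}
      e^{it\pt_x^4}u(t)=u_0+i\int_0^te^{is\pt_x^4}F(u(s))ds
\end{align*}
has limits $\phi^\pm$ in $H^2(\R)$ as $t\to\pm\infty$. Since $e^{-it\pt_x^4}$
is unitary on $H^2(\R)$, the theorem follows.
\qed

\end{document}
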